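\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathtt{p}}
\newcommand{\sh}{\mathtt{s}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\hx}{\hat{x}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\title[Elastic fields generated by highly dense small inclusions]{A short derivation of the elastic fields generated by highly dense small inclusions in a heterogeneous background}
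\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the expansions, due to Challa, Gangadaraiah and Sini, of the elastic fields scattered by $M$ nearly resonating inclusions, of size $a$ and density of order $a^{-2}$, placed in a background of variable density. The inclusions are handled by one resolvent estimate on the reference shape, for all $M$ at once. The background is handled by one symmetric formula for its Green's matrix. The proof needs only a bounded background density and gives a smaller remainder for large $M$. Two points of the original statement have to be amended: the farfield formulas need a transposition and a sign, and the borderline case of the separation condition needs a constant. We show by examples that the statement is false without these amendments.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

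\subsection{Introduction}

A small inclusion with a suitably high contrast resonates at frequencies given by the eigenvalues of a volume potential operator, see \cite{ADFMS,MMS}. Near such a frequency it radiates like a point source whose strength depends on the background field at its location. This is why such inclusions can serve as contrast agents in imaging, see \cite{DGS} for the acoustic case.

For the Lam\'e system with a variable background density, the corresponding expansions are the main theorem of Challa, Gangadaraiah and Sini \cite[Theorem 1.1]{CGS}. Their proof treats one inclusion first and several afterwards. It uses eigenfunction series on each inclusion, auxiliary corrector fields, Taylor expansions of the interactions and the inversion of an algebraic system. The singularity of the Green's matrix is obtained from elliptic regularity, and mixed reciprocity from boundary integral identities, separately outside and inside the heterogeneous region. Related analyses give the Foldy--Lax approximation in a constant background, see \cite{AGS,CGS2}, and the effective boundary map of a periodic cluster, see \cite{DST}.

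We start, as in \cite{CGS}, from the Lippmann--Schwinger equation, and replace the steps just listed by two observations.
\begin{enumerate}
\item Rescale the force density of every inclusion to the reference shape, and measure these densities by the largest of their $L^2$ norms. Each of them solves the static equation of an isolated inclusion, up to an error controlled by pointwise bounds on the kernel. One resolvent estimate then gives both the a priori bound and the leading term.
\item The difference between the Green's matrix and the Kupradze matrix is a bounded symmetric bilinear form evaluated at two columns of the Kupradze matrix, see \eqref{key}. Its boundedness is then the Cauchy--Schwarz inequality, and its symmetry gives mixed reciprocity.
\end{enumerate}
The tools are classical. Rescaling followed by a resolvent estimate is the usual approach to point interactions \cite{AGHH}. It is applied to the Newtonian operator by Mantile and Posilicano \cite{MP}, for one scalar inclusion in a constant background. The bilinear form is that of the transition operator of scattering theory. Our contribution is the short argument obtained by combining them, together with the corrected statement.

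\subsection{The mathematical model}

Let $\Omega\subset\R^3$ be a bounded domain and $B$ a bounded Lipschitz domain containing the origin. The inclusions are $D_j:=z_j+aB\Subset\Omega$, $j=1,\dots,M$, and $D$ is their union. We assume that $d_{jm}:=\dist(D_j,D_m)>0$ for $j\ne m$ and set $d:=\min_{j\neq m}d_{jm}$, with $d:=1$ if $M=1$.

The Lam\'e operator $\Delta^e:=\mu\Delta+(\lambda+\mu)\nabla\nabla\cdot$ has constant coefficients, with $\mu>0$ and $3\lambda+2\mu>0$. The background density $\rho_0\in L^\infty(\R^3)$ is positive and equals a constant $\tilde\rho_0$ outside $\Omega$. The perturbed density $\rho$ equals $\rho_0$ outside $D$ and $\rho_j:=c_ja^{-2}$ in $D_j$, where the $c_j$ lie in a fixed interval $[c_-,c_+]\subset(0,\infty)$.

For $\omega>0$, put $\kappa_\pp:=\omega\sqrt{\tilde\rho_0/(\lambda+2\mu)}$ and $\kappa_\sh:=\omega\sqrt{\tilde\rho_0/\mu}$. The incident wave is
\[
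U^i(x,\theta):=\beta_1\theta e^{\ii\kappa_\pp\theta\cdot x}+\beta_2\theta^\perp e^{\ii\kappa_\sh\theta\cdot x},
\]
where $\theta,\theta^\perp\in\mathbb S^2$ are orthogonal. A field is called \emph{radiating} if it satisfies the Kupradze conditions, that is, if its pressure and shear parts satisfy Sommerfeld's condition with wave numbers $\kappa_\pp$ and $\kappa_\sh$. The total fields $U^t=U^i+U^s$ and $V^t=U^i+V^s$, with and without the inclusions, are sought in $H^2_{loc}(\R^3)^3$ and solve
\begin{align}
(\Delta^e+\omega^2\rho)U^t&=0\ \text{ in }\R^3,\qquad U^s\text{ radiating},\label{problem}\\
(\Delta^e+\omega^2\rho_0)V^t&=0\ \text{ in }\R^3,\qquad V^s\text{ radiating}.\label{background}
\end{align}
This formulation includes the continuity of displacement and traction across $\partial D$. The farfields $u^\infty_\pp(\hx)$ and $u^\infty_\sh(\hx)$ of a radiating field $u$ are the coefficients of $e^{\ii\kappa_\pp|x|}/|x|$ and $e^{\ii\kappa_\sh|x|}/|x|$ as $|x|\to\infty$, where $\hx:=x/|x|$. The Green's matrix $G^\omega(\cdot,y)$ is the radiating solution of $(\Delta^e+\omega^2\rho_0)G^\omega(\cdot,y)=-\delta_yI$. The product $u\cdot v$ is always bilinear, and $(u\otimes v)w:=(v\cdot w)u$.

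We complete each $\hx$ to an orthonormal frame $\hx,\hx^{\perp_1},\hx^{\perp_2}$. We write $V^{t,\pp}(y,-\hx)$ and $V^{t,\sh_k}(y,-\hx)$ for the background total fields generated by the unit plane waves of direction $-\hx$,
\begin{equation}\label{probes}
-\hx\, e^{-\ii\kappa_\pp\hx\cdot y}\qquad\text{and}\qquad \hx^{\perp_k}e^{-\ii\kappa_\sh\hx\cdot y},\quad k=1,2.
\end{equation}
In \cite{CGS} these waves carry amplitudes, which are then divided out.

We use the following textbook facts on the constant background, see \cite{Kupradze} and \cite[Chapter 5]{Hahner}. The Kupradze and Kelvin matrices are
\begin{gather*}
\Gamma^\omega(x,y)=\frac{e^{\ii\kappa_\sh|x-y|}}{4\pi\mu|x-y|}I+\frac{1}{4\pi\omega^2\tilde\rho_0}\nabla_x\nabla_x^\top\frac{e^{\ii\kappa_\sh|x-y|}-e^{\ii\kappa_\pp|x-y|}}{|x-y|},\\
\Gamma^0(x,y)=\frac{\gamma_1I}{4\pi|x-y|}+\gamma_2\frac{(x-y)\otimes(x-y)}{4\pi|x-y|^3},\qquad
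\gamma_{1,2}:=\frac12\Big(\frac1\mu\pm\frac1{\lambda+2\mu}\Big)>0.
\end{gather*}
Both are symmetric matrices and even functions of $x-y$. Expanding the exponentials gives, for bounded $|x-y|$ and locally uniformly in $\omega>0$,
\begin{equation}\label{Gamma-local}
|\Gamma^\omega-\Gamma^0|+|\partial_\omega\Gamma^\omega|\le C,\qquad |\nabla\Gamma^\omega(x,y)|\le C|x-y|^{-2}.
\end{equation}
As $|x|\to\infty$, uniformly for bounded $y$ and locally uniformly in $\omega>0$,
\begin{equation}\label{Gamma-far}
\Gamma^\omega(x,y)=\frac{e^{\ii\kappa_\pp|x|}}{|x|}\frac{\hx\otimes\hx}{4\pi(\lambda+2\mu)}e^{-\ii\kappa_\pp\hx\cdot y}
+\frac{e^{\ii\kappa_\sh|x|}}{|x|}\sum_{k=1}^2\frac{\hx^{\perp_k}\otimes\hx^{\perp_k}}{4\pi\mu}e^{-\ii\kappa_\sh\hx\cdot y}+O(|x|^{-2}).
\end{equation}
For $g\in L^2(\Omega)^3$, extended by zero, the only radiating solution of $(\Delta^e+\omega^2\tilde\rho_0)u=-g$ is
\begin{equation}\label{K}
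\cK g(x):=\int_\Omega\Gamma^\omega(x,y)g(y)\,dy,\qquad \cK g\in H^2_{loc}(\R^3)^3.
\end{equation}
The only other result of scattering theory that we quote is Rellich's lemma, stated in Section \ref{app-uniqueness}.

\subsection{Statement of the results}

The Navier operator of the reference shape,
\[
Nf(\xi):=\int_B\Gamma^0(\xi,\eta)f(\eta)\,d\eta,
\]
is compact and self-adjoint on $L^2(B)^3$, since its kernel is real, symmetric and square integrable. Fix an eigenvalue $\lambda_{n_0}>0$, of any multiplicity, and let $P$ be the orthogonal projection on its eigenspace. Define the $3\times3$ matrix $E$ by $Ev:=\int_BPv\,d\xi$, where $v\in\mathbb C^3$ is viewed as a constant field. If $(e_l)$ is a real orthonormal basis of the eigenspace, then $E=\sum_l\int_Be_l\otimes\int_Be_l$, so that $E^{D_j}_{n_0}:=a^3E$ is the polarization tensor of \cite{CGS}. We set
\begin{equation}\label{Q}
\omega_j^2:=\frac1{c_j\lambda_{n_0}},\qquad
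\tau_j:=\frac{c_j\omega^2\omega_j^2}{\omega_j^2-\omega^2},\qquad
Q_j:=a\tau_jEV^t(z_j,\theta)=\frac{\rho_j\omega^2\omega_j^2}{\omega_j^2-\omega^2}E^{D_j}_{n_0}V^t(z_j,\theta).
\end{equation}
The distance to resonance and the strength of the coupling are measured by
\[
\delta:=\min_j|\omega^2-\omega_j^2|,\qquad \sigma:=a+\max_j\sum_{m\ne j}\frac{a}{d_{jm}}.
\]
The scattered field is observed on a bounded set $X$ with $\dist(X,D)\ge r>0$, for instance a bounded part of the exterior of $\Omega$. By the \emph{data} we mean $\Omega$, $B$, $\lambda$, $\mu$, $\rho_0$, $c_\pm$, $\lambda_{n_0}$, $\beta_1$, $\beta_2$, $X$ and $r$. Unless stated otherwise, the constants $C$ and those implied by $O(\cdot)$ depend only on the data.

\begin{theorem}\label{theorem}
The problem \eqref{problem} is uniquely solvable for every $\omega>0$. There is $\varepsilon\in(0,1)$, depending only on the data, such that if
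\begin{equation}\label{hyp}
\max_j|\omega^2-\omega_j^2|\le\varepsilon\qquad\text{and}\qquad\sigma\le\varepsilon\delta,
\end{equation}
then the following expansions hold with $\cR:=Ma(1+\sigma\delta^{-2})$, uniformly in $x\in X$ and $\theta,\hx\in\mathbb S^2$.
\begin{enumerate}
\item For the scattered field,
\begin{equation}\label{near}
U^s(x,\theta)=V^s(x,\theta)+\sum_{j=1}^MG^\omega(x,z_j)Q_j+O(\cR).
\end{equation}
\item For the pressure and shear farfields,
\begin{align}
U^\infty_\pp(\hx,\theta)&=V^\infty_\pp(\hx,\theta)-\frac1{4\pi(\lambda+2\mu)}\sum_{j=1}^M\big(V^{t,\pp}(z_j,-\hx)\cdot Q_j\big)\hx+O(\cR),\label{far-p}\\
U^\infty_\sh(\hx,\theta)&=V^\infty_\sh(\hx,\theta)+\frac1{4\pi\mu}\sum_{j=1}^M\sum_{k=1}^2\big(V^{t,\sh_k}(z_j,-\hx)\cdot Q_j\big)\hx^{\perp_k}+O(\cR).\label{far-s}
\end{align}
\end{enumerate}
In particular, the backscattered farfields of the three waves \eqref{probes} are given by \eqref{far-p} and \eqref{far-s} with $\theta=-\hx$ and $Q_j=a\tau_jEV^{t,\mathtt q}(z_j,-\hx)$, for $\mathtt q=\pp,\sh_1,\sh_2$ respectively.
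\end{theorem}

The regime of \cite{CGS} is $|\omega^2-\omega_j^2|\sim a^{h_j}$ with $0<h_j\le h<1$. It is the subject of the next statement.

\begin{corollary}\label{corollary}
There is $C_0>0$, depending only on the data, with the following property. Fix $0<h<1$ and $b>0$. Assume that $ba^h\le|\omega^2-\omega_j^2|\le\varepsilon$ for all $j$, and that
\begin{align}
(M-1)\frac ad&<a^h,\label{separation}\\
(M-1)\frac ad&\le\frac{bM^{1/3}}{C_0}\,a^h.\label{extra}
\end{align}
Then, for small $a$, the expansions \eqref{near}--\eqref{far-s} hold with the remainder
\begin{equation}\label{remainder}
O\Big(\max\Big\{Ma,\;M^2a^{1-2h}\frac ad\Big\}\Big),
\end{equation}
whose constant depends only on the data and on $b$.
\end{corollary}

We now compare these statements with \cite[Theorem 1.1]{CGS}.
\begin{enumerate}
\item The expansion \eqref{near}, the condition \eqref{separation} and the remainder \eqref{remainder} are those of \cite{CGS}. We do not need the $C^1$ regularity of $\rho_0$ or the restriction $\frac12\max\{\kappa_\pp,\kappa_\sh\}\diam(D)<1$ assumed there. By \eqref{count} below, $M^2$ can be lowered to $M^{5/3}$ in \eqref{remainder}. Finitely many different shapes are covered by the same proof, with an index $j$ on $B$, $N$, $\lambda_{n_0}$, $P$ and $E$.

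\item The farfield formulas printed in \cite{CGS} have
\begin{equation}\label{printed}
\frac{\hx\cdot Q_j}{4\pi(\lambda+2\mu)}V^{t,\pp}(z_j,-\hx)\qquad\text{and}\qquad
\sum_{k=1}^2\frac{\hx^{\perp_k}\cdot Q_j}{4\pi\mu}V^{t,\sh_k}(z_j,-\hx)
\end{equation}
as their $j$-th terms, the first being written for pressure incidence. The matrices acting here on $Q_j$ are the transposes of ours, and the first has the opposite sign. We show in Section \ref{app-farfield} that the expansions are false with \eqref{printed}. The reconstruction scheme proposed in \cite{CGS} reads the vector $V^{t,\pp}$ from \eqref{printed}, whereas \eqref{far-p} provides the scalar $V^{t,\pp}\cdot EV^{t,\pp}$. We make no claim about that scheme.

\item The condition \eqref{extra} does not appear in \cite{CGS}. It is empty for $M=1$, and it follows from \eqref{separation} when $M$ or $b$ is large enough. It also holds for small $a$ whenever $(M-1)a/d=o(a^h)$. If it fails, then $M^2a^{1-2h}a/d\ge (b/C_0)Ma^{1-h}$, while the sums in \eqref{near}--\eqref{far-s} are $O(Ma^{1-h})$. Thus we cover every case in which the remainder \eqref{remainder} is of lower order than the leading term. The condition cannot simply be deleted: Section \ref{app-dimer} gives a counterexample with $M=2$ satisfying \eqref{separation}.
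\end{enumerate}

Section \ref{section-proof} proves Theorem \ref{theorem} and Corollary \ref{corollary}, using one lemma on the background which is proved in Section \ref{section-lemma}. Section \ref{section-appendix} is an appendix containing the standard uniqueness argument and the two counterexamples. The counterexamples play no role in the proof.

\section{Proof of Theorem \ref{theorem} and Corollary \ref{corollary}}\label{section-proof}

The following lemma contains the solvability statement and all that we need about the background.

\begin{lemma}\label{lemma}
Let $\omega$ range over a compact subset of $(0,\infty)$.
\begin{enumerate}
\item The problems \eqref{problem} and \eqref{background} are uniquely solvable, and
\begin{equation}\label{LS}
U^t(x)=V^t(x)+\omega^2\int_DG^\omega(x,y)(\rho-\rho_0)(y)U^t(y)\,dy,\qquad x\in\R^3.
\end{equation}
\item On any fixed bounded set, we have, for $x\ne y$,
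\begin{equation}\label{bounds}
|G^\omega(x,y)-\Gamma^0(x,y)|\le C,\qquad|\nabla_yG^\omega(x,y)|\le\frac{C}{|x-y|^2},\qquad|V^t|+|\nabla V^t|\le C.
\end{equation}
\item The farfield expansion of $G^\omega(\cdot,y)$ is uniform for bounded $y$, with coefficients
\begin{equation}\label{reciprocity}
G^{\omega,\infty}_\pp(\hx,y)=-\frac{\hx\otimes V^{t,\pp}(y,-\hx)}{4\pi(\lambda+2\mu)},\qquad
G^{\omega,\infty}_\sh(\hx,y)=\sum_{k=1}^2\frac{\hx^{\perp_k}\otimes V^{t,\sh_k}(y,-\hx)}{4\pi\mu}.
\end{equation}
\end{enumerate}
\end{lemma}

Assume \eqref{hyp}, so that $a\le\sigma\le\delta\le\varepsilon<1$. For small $\varepsilon$, the frequency stays in a fixed compact subset of $(0,\infty)$. No constant below depends on $\varepsilon$ once $\varepsilon$ is small. We write $\norm{\cdot}$ for the norm of $L^2(B)^3$ and for the associated operator norm. Our unknowns are the rescaled force densities
\[
f_j(\xi):=\omega^2\big(c_j-a^2\rho_0(z_j+a\xi)\big)U^t(z_j+a\xi),\quad\xi\in B,\qquad F:=\max_j\norm{f_j}<\infty.
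\]
In these terms, \eqref{LS} reads
\begin{equation}\label{LS-scaled}
U^t(x)=V^t(x)+a\sum_{m=1}^M\int_BG^\omega(x,z_m+a\eta)f_m(\eta)\,d\eta.
\end{equation}

\subsection{A priori estimates}

\begin{proposition}\label{proposition}
If \eqref{hyp} holds with $\varepsilon$ small enough, then
\[
F\le C\delta^{-1}\qquad\text{and}\qquad\int_Bf_j\,d\xi=\tau_jEV^t(z_j)+O(1+\sigma\delta^{-2}),\quad j=1,\dots,M.
\]
\end{proposition}

\begin{proof}
Put $s_j:=1/(c_j\omega^2)$ and take $x=z_j+a\xi$ in \eqref{LS-scaled}. The left hand side is $(s_j+O(a^2))f_j(\xi)$. On the right hand side, \eqref{bounds} and the homogeneity of $\Gamma^0$ give $V^t(z_j+a\xi)=V^t(z_j)+O(a)$ and
\[
aG^\omega(z_j+a\xi,z_m+a\eta)=
\begin{cases}\Gamma^0(\xi,\eta)+O(a),&m=j,\\ O(a/d_{jm}),&m\ne j,\end{cases}
\]
uniformly in $\xi,\eta\in B$. Therefore
\begin{equation}\label{cell}
(s_j-N)f_j=V^t(z_j)+r_j,\qquad\norm{r_j}\le C\sigma(1+F).
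\end{equation}
By \eqref{Q}, we have $s_j-\lambda_{n_0}=1/\tau_j=O(\varepsilon)$ and $|\tau_j|\le C\delta^{-1}$. The eigenvalue $\lambda_{n_0}$ is isolated, so for small $\varepsilon$ the number $s_j$ stays a fixed distance away from the rest of the spectrum of $N$. The spectral theorem gives
\begin{equation}\label{resolvent}
\norm{(s_j-N)^{-1}-\tau_jP}\le C,\qquad\text{and hence}\qquad\norm{(s_j-N)^{-1}}\le C\delta^{-1}.
\end{equation}
From \eqref{cell} and \eqref{resolvent} we get
\[
F\le C\delta^{-1}(1+\sigma F)\le C\delta^{-1}+C\varepsilon F.
\]
Choosing $C\varepsilon\le\frac12$, we obtain $F\le C\delta^{-1}$, and so $\norm{r_j}\le C\sigma\delta^{-1}$. The same two relations now give
\[
\norm{f_j-\tau_jPV^t(z_j)}\le C+C\delta^{-1}\norm{r_j}\le C(1+\sigma\delta^{-2}).
\]
It remains to integrate over $B$.
\end{proof}

\subsection{Estimation of the scattered field and the farfields}

Let $\Phi$ be a matrix function with $|\Phi|+|\nabla\Phi|\le C$ on the balls $|y-z_j|\le a\diam(B)$. Then $\Phi(z_j+a\eta)=\Phi(z_j)+O(a)$ for $\eta\in B$. Since $aF\le Ca/\delta\le C$, Proposition \ref{proposition} yields
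\begin{equation}\label{test}
a\sum_{j=1}^M\int_B\Phi(z_j+a\eta)f_j(\eta)\,d\eta
=a\sum_{j=1}^M\Big(\Phi(z_j)\int_Bf_j\,d\eta+O(aF)\Big)
=\sum_{j=1}^M\Phi(z_j)Q_j+O(\cR).
\end{equation}
We apply this to
\[
\Phi=G^\omega(x,\cdot)\ \text{ with }x\in X,\qquad\Phi=G^{\omega,\infty}_\pp(\hx,\cdot),\qquad\Phi=G^{\omega,\infty}_\sh(\hx,\cdot).
\]
For small $\varepsilon$, the balls are at distance at least $r/2$ from $X$, so the three choices are admissible by \eqref{bounds} and \eqref{reciprocity}. By \eqref{LS-scaled}, the left hand side of \eqref{test} is then $U^s-V^s$, $U^\infty_\pp-V^\infty_\pp$ and $U^\infty_\sh-V^\infty_\sh$ respectively. Inserting \eqref{reciprocity} on the right, we obtain \eqref{near}, \eqref{far-p} and \eqref{far-s}. This proves Theorem \ref{theorem}.\qed

\subsection{Proof of Corollary \ref{corollary}}

We claim that
\begin{equation}\label{count}
\sigma\le a+C_1M^{-1/3}(M-1)\frac ad.
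\end{equation}
This is a familiar counting estimate for clusters, compare \cite[Appendix A.2]{BS}. It is trivial for $M=1$. For $M\ge2$, \eqref{separation} gives $a<d$, so $|z_j-z_m|\le d_{jm}+2a\diam(B)\le Cd_{jm}$. The open balls of radius $d/2$ around the centres are disjoint. Comparing volumes, the $k$-th nearest neighbour of $z_j$ is at distance at least $k^{1/3}d/3$ from it. Hence $\sum_{m\ne j}d_{jm}^{-1}\le Cd^{-1}\sum_{k<M}k^{-1/3}\le Cd^{-1}(M-1)^{2/3}$, and \eqref{count} follows.

Take $C_0:=2C_1/\varepsilon$ and $a^{1-h}\le\varepsilon b/2$. Then \eqref{extra} and \eqref{count} give $\sigma\le\varepsilon ba^h\le\varepsilon\delta$, so Theorem \ref{theorem} applies. Since $d\le\max\{1,\diam(\Omega)\}$, we also have $\sigma\le CM^{2/3}a/d$. Thus $\cR\le Ma+Cb^{-2}M^{5/3}a^{1-2h}a/d$, which implies \eqref{remainder}.\qed

\section{Proof of Lemma \ref{lemma}}\label{section-lemma}

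Put $q:=\omega^2(\rho_0-\tilde\rho_0)$, $\Gamma_y:=\Gamma^\omega(\cdot,y)$ and $\langle u,v\rangle:=\int_\Omega u\cdot v$. Since $|x|^{-1}$ is locally square integrable in $\R^3$, the norm of $\Gamma_y$ in $L^2(\Omega)$ is bounded for bounded $y$. Hence $\cK$ maps $L^2(\Omega)^3$ boundedly into $L^\infty_{loc}(\R^3)^3$, and it is a Hilbert--Schmidt operator on $L^2(\Omega)^3$. It is symmetric for $\langle\cdot,\cdot\rangle$, and norm continuous in $\omega$ by \eqref{Gamma-local}.

\medskip
(1) By \eqref{K}, the problem \eqref{background} is equivalent to $(I-\cK q)V^t=U^i$ in $L^2(\Omega)^3$. A solution of $u=\cK qu$ extends to a radiating solution of $(\Delta^e+\omega^2\rho_0)u=0$ in $\R^3$, so it vanishes, see Section \ref{app-uniqueness}. By the Fredholm alternative, $I-\cK q$ is invertible. The same argument with $\rho$ in place of $\rho_0$ solves \eqref{problem}.

The transpose of $I-\cK q$ is $I-q\cK$, and $(I-q\cK)q=q(I-\cK q)$. Therefore the transition operator
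\[
\cT:=q(I-\cK q)^{-1}=(I-q\cK)^{-1}q
\]
is symmetric for $\langle\cdot,\cdot\rangle$. By continuity, its norm is bounded uniformly in $\omega$. Given $w\in L^2_{loc}(\R^3)^3$, the equation $u=w+\cK qu$ has the unique solution $u=\cS w:=w+\cK\cT w$. With $g:=\omega^2(\rho-\rho_0)U^t$ and $v\in\mathbb C^3$, we thus have
\[
V^t=\cS U^i,\qquad G^\omega(\cdot,y)v=\cS(\Gamma_yv),\qquad U^t-V^t=\cS(\cK g).
\]
As $\cK g=\int_D\Gamma_yg(y)\,dy$, the last two identities give \eqref{LS}.

\medskip
(2) The formula for $G^\omega$ can be written as
\begin{equation}\label{key}
e\cdot\big(G^\omega-\Gamma^\omega\big)(x,y)\,v=\langle\Gamma_xe,\cT\Gamma_yv\rangle,\qquad e,v\in\mathbb C^3.
\end{equation}
The right hand side is bounded by the Cauchy--Schwarz inequality. Together with \eqref{Gamma-local}, this is the first bound in \eqref{bounds}. The symmetry of $\cT$ in \eqref{key} gives
\begin{equation}\label{symmetry}
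G^\omega(x,y)^\top e=G^\omega(y,x)e=\cS(\Gamma_xe)(y).
\end{equation}
The operator $\cS$ is bounded for the supremum norm on any ball containing $\Omega$, so $V^t$ is bounded there. Differentiating $V^t=U^i+\cK qV^t$ and using \eqref{Gamma-local}, we see that $\nabla V^t$ is bounded too. Likewise, the function $W(y)$ in \eqref{symmetry} satisfies $W=\Gamma_xe+\cK qW$ and, for $|e|=1$, $|W(y)|\le C|x-y|^{-1}$. Hence
\[
|\nabla W(y)|\le\frac C{|x-y|^2}+C\int_\Omega\frac{d\zeta}{|y-\zeta|^2|\zeta-x|}\le\frac{C}{|x-y|^2}.
\]
Indeed, multiplying the integrand by $|x-y|\le|x-\zeta|+|\zeta-y|$ shows that the integral is at most $C|x-y|^{-1}$.

\medskip
(3) Let $|x|\to\infty$ in \eqref{symmetry}. By \eqref{Gamma-far}, the field $\Gamma_xe$ is a linear combination of the three plane waves \eqref{probes}, up to an error $O(|x|^{-2})$ in the supremum norm on any fixed ball. The operator $\cS$ maps each plane wave to its total field. Therefore
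\[
G^{\omega,\infty}_\pp(\hx,y)^\top e=-\frac{\hx\cdot e}{4\pi(\lambda+2\mu)}V^{t,\pp}(y,-\hx),\qquad
G^{\omega,\infty}_\sh(\hx,y)^\top e=\sum_{k=1}^2\frac{\hx^{\perp_k}\cdot e}{4\pi\mu}V^{t,\sh_k}(y,-\hx),
\]
which is \eqref{reciprocity}.\qed

\section{Appendix}\label{section-appendix}

\subsection{Appendix A: Uniqueness for a bounded density}\label{app-uniqueness}

Let $\varrho$ be real, bounded and equal to $\tilde\rho_0$ outside $\Omega$. We show that a radiating solution $u\in H^2_{loc}(\R^3)^3$ of $(\Delta^e+\omega^2\varrho)u=0$ is zero. This is standard, and \cite{CGS} quotes it from the literature. We include a proof because $\varrho$ is discontinuous. The use of a first order system for the divergence and the curl is a known device, see Eller \cite{Eller}.

Take a ball $|x|<R$ containing $\overline\Omega$, and let $T_\nu u$ be the traction on its boundary. Rellich's lemma for the Navier equation states that a radiating solution in $|x|\ge R$ with $\operatorname{Im}\int_{|x|=R}T_\nu u\cdot\bar u\,ds=0$ vanishes there, see \cite{Kupradze} and \cite[Chapter 5]{Hahner}. Since $\varrho$ is real, integration by parts in the ball shows that this integral is real. Thus $u$ has compact support.

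For a scalar $p$ and a vector field $w$, put $\cD(p,w):=(\nabla\cdot w,\nabla p-\nabla\times w)$. Then $\cD=\sum_kA_k\partial_k$ with real $4\times4$ matrices, and $|\sum_k\xi_kA_kY|=|\xi||Y|$ for all $\xi\in\R^3$ and $Y\in\R^4$. Hence $A_1$ is orthogonal, and $A_1^\top A_2$ and $A_1^\top A_3$ are antisymmetric. It follows that $A_1^\top\cD=\partial_1+L$, where $L$ is formally self-adjoint and commutes with $\partial_1$. For $t>0$, set $\norm{Y}_t:=\norm{e^{tx_1^2/2}Y}_{L^2(\R^3)}$. If $Y\in C_c^\infty(\R^3)^4$ and $Z:=e^{tx_1^2/2}Y$, then integrating the cross term by parts gives
\[
\norm{\cD Y}_t^2=\norm{\partial_1Z+(L-tx_1)Z}_{L^2}^2
=\norm{\partial_1Z}_{L^2}^2+\norm{(L-tx_1)Z}_{L^2}^2+t\norm{Z}_{L^2}^2\ge t\norm{Y}_t^2.
\]
By density, the inequality holds for compactly supported $Y\in H^1$. We apply it to $Y=(0,u)$ and to $Y=((\lambda+2\mu)\nabla\cdot u,\mu\nabla\times u)$, for which $\cD Y=(0,\Delta^eu)$. As $\lambda+2\mu>\mu$, we obtain
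\[
\mu t\norm{u}_t\le\mu t^{1/2}\norm{(\nabla\cdot u,\nabla\times u)}_t\le\norm{\Delta^eu}_t\le\omega^2\norm{\varrho}_{L^\infty}\norm{u}_t.
\]
Taking $t$ large gives $u=0$.\qed

\subsection{Appendix B: The farfield terms \eqref{printed} have to be amended}\label{app-farfield}

Here and in Section \ref{app-dimer}, $B$ is the unit ball and $\ee_1,\ee_2,\ee_3$ is the standard basis. The operator $N$ commutes with rotations, so $E=\alpha I$ with $\alpha=\norm{P\ee_1}^2$. Since $\int_B\ee_1\cdot N\ee_1>0$, we can choose $\lambda_{n_0}>0$ such that $\alpha>0$.

Take $M=1$, $\omega^2=\omega_1^2-a^h$, and one of the incident waves \eqref{probes}. Then $Q_1=a\tau_1\alpha V^t(z_1)$, where $a\tau_1$ has exact order $a^{1-h}$, and the remainder \eqref{remainder} is $o(a^{1-h})$. For constant $\rho_0$ and pressure incidence, the first term in \eqref{printed} has exact order $a^{1-h}$ and is the opposite of the leading term in \eqref{far-p}. So it is incorrect already in this case.

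A change of sign is not enough. Let $e$ be the incident polarization, and take $(e,e')=(-\hx,\hx^{\perp_1})$ for the pressure formula and $(e,e')=(\hx^{\perp_1},\hx)$ for the shear formula. Pressure farfields are radial and shear farfields are tangential, so in each case the farfield in question has no component along $e'$. Fix $y_0\in\Omega\setminus\{z_1\}$ with $y_0-z_1$ parallel to $e+e'$, and so close to $z_1$ that
\[
e'\cdot\Gamma^\omega(z_1,y_0)e=\frac{\gamma_2}{8\pi|z_1-y_0|}+O(1)
\]
stays away from zero. Let $\rho_0=\tilde\rho_0+t\chi$, where $t>0$ is small and $\chi\ge0$ is a smooth function of integral one with sufficiently small support around $y_0$. The Neumann series gives $V^t=U^i+t\omega^2\cK(\chi U^i)+O(t^2)$. Hence $e'\cdot V^t(z_1)=\gamma t+O(t^2)$, with $|\gamma|$ bounded below for $\omega$ near $\omega_1$. The $e'$-component of the relevant term in \eqref{printed} then has modulus equal to a positive constant times $a\tau_1(|\gamma|t+O(t^2))$. In the shear case, the summand $k=2$ contributes only to the $O(t^2)$ term. For a fixed small $t$, this is not $o(a^{1-h})$. Thus both expansions fail with \eqref{printed}, whichever sign is used.

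\subsection{Appendix C: The condition \eqref{separation} alone is not sufficient}\label{app-dimer}

We place two inclusions at a distance for which the pair resonates at the incident frequency. Let $\rho_0\equiv\tilde\rho_0$, $0\in\Omega$, $U^i=\ee_3e^{\ii\kappa_\pp x_3}$, $M=2$, $h=\frac12$, and
\[
c_1=c_2=\frac{\alpha}{8\pi\mu\lambda_{n_0}^2},\qquad\omega^2=\omega_1^2-a^{1/2},\qquad
z_1=-z_2=\frac\ell2\,\ee_3,\qquad\ell:=\frac{a\alpha\tau}{4\pi\mu},
\]
where $\tau:=\tau_1=\tau_2$ has exact order $a^{-1/2}$. Then $\ell a^{-1/2}\to2$ and $d=\ell-2a$, so \eqref{separation} holds for small $a$. If \eqref{near} held with the remainder \eqref{remainder}, we would have $U^s(x)=O(a^{1/2})$. We show that $U^s(x)$ does not even tend to zero.

Put $m_j:=\int_Bf_j$, $m:=|m_1|+|m_2|$ and $\Lambda:=\diag(\mu\gamma_1,\mu\gamma_1,1)$. Since $\gamma_1+\gamma_2=1/\mu$, we have, for $\xi,\eta\in B$,
\[
a\Gamma^\omega(z_1+a\xi,z_2+a\eta)=a\Gamma^0(z_1,z_2)+O(a+a^2\ell^{-2})=(\alpha\tau)^{-1}\Lambda+O(a).
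\]
Keeping this term in the derivation of \eqref{cell}, we obtain, in $L^2(B)^3$,
\[
(s_j-N)f_j=\ee_3+(\alpha\tau)^{-1}\Lambda m_{3-j}+O(a^{1/2}+aF),\qquad j=1,2.
\]
The estimate \eqref{resolvent} does not use the separation of the inclusions. It gives $F\le C(a^{-1/2}+m+a^{1/2}F)$, hence $F\le C(a^{-1/2}+m)$. After integration over $B$, it then gives
\[
m_j=\alpha\tau\,\ee_3+\Lambda m_{3-j}+O(1+a^{1/2}m),\qquad j=1,2.
\]
When we add the third components of these two equations, the unknowns cancel and we are left with $2\alpha\tau=O(1+a^{1/2}m)$. Thus $am$ is bounded below by a positive constant, and $F\le Cm$. Subtracting the equations gives $(I+\Lambda)(m_1-m_2)=O(a^{1/2}m)$. Therefore $|m_1+m_2|\ge m-|m_1-m_2|\ge m/2$ for small $a$. Finally, by \eqref{LS-scaled},
\[
U^s(x)=a\big(\Gamma^\omega(x,0)(m_1+m_2)+O(a^{1/2}m)\big).
\]
Fix $x\notin\overline\Omega$ so far away that $\Gamma^{\omega_1}(x,0)$ is invertible, which is possible by \eqref{Gamma-far}. Then $|U^s(x)|\ge am/C$ for small $a$, and this stays away from zero.

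\begin{thebibliography}{99}

\bibitem{AGHH}
S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, and H.~Holden.
\newblock {\em Solvable models in quantum mechanics}.
\newblock AMS Chelsea Publishing, second edition, 2005.

\bibitem{AGS}
A.~Alsenafi, A.~Ghandriche, and M.~Sini.
\newblock The Foldy--Lax approximation is valid for nearly resonating frequencies.
\newblock {\em Z. Angew. Math. Phys.}, 74(1):Paper No. 11, 2023.

\bibitem{ADFMS}
H.~Ammari, A.~Dabrowski, B.~Fitzpatrick, P.~Millien, and M.~Sini.
\newblock Subwavelength resonant dielectric nanoparticles with high refractive indices.
\newblock {\em Math. Methods Appl. Sci.}, 42(18):6567--6579, 2019.

\bibitem{BS}
A.~Bouzekri and M.~Sini.
\newblock Foldy--Lax approximation of the electromagnetic fields generated by anisotropic inhomogeneities in the mesoscale regime with complements for the perfectly conducting case.
\newblock arXiv:1911.08597, 2019.

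\bibitem{CGS}
D.~P. Challa, D.~Gangadaraiah, and M.~Sini.
\newblock Extraction of the mass density using only the $\mathtt p$-parts of the elastic fields generated by injected highly dense small inclusions.
\newblock arXiv:2305.04317, 2023.

\bibitem{CGS2}
D.~P. Challa, D.~Gangadaraiah, and M.~Sini.
\newblock Elastic fields generated by multiple small inclusions with high mass density at nearly resonant frequencies.
\newblock {\em J. Math. Anal. Appl.}, 538(2):Paper No. 128442, 2024.

\bibitem{DGS}
A.~Dabrowski, A.~Ghandriche, and M.~Sini.
\newblock Mathematical analysis of the acoustic imaging modality using bubbles as contrast agents at nearly resonating frequencies.
\newblock {\em Inverse Probl. Imaging}, 15(3):555--597, 2021.

\bibitem{DST}
H.~Diao, M.~Sini, and R.~Tang.
\newblock Elastic Calder\'on problem via resonant hard inclusions: linearisation of the N-D map and density reconstruction.
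\newblock arXiv:2601.11356, 2026.

\bibitem{Eller}
M.~Eller.
\newblock Carleman estimates for some elliptic systems.
\newblock {\em J. Phys.: Conf. Ser.}, 124:012023, 2008.

\bibitem{Hahner}
P.~H\"ahner.
\newblock {\em On acoustic, electromagnetic, and elastic scattering problems in inhomogeneous media}.
\newblock Habilitationsschrift, Universit\"at G\"ottingen, 1998.

\bibitem{Kupradze}
V.~D. Kupradze, T.~G. Gegelia, M.~O. Basheleishvili, and T.~V. Burchuladze.
\newblock {\em Three-dimensional problems of the mathematical theory of elasticity and thermoelasticity}.
\newblock North-Holland, Amsterdam, 1979.

\bibitem{MP}
A.~Mantile and A.~Posilicano.
\newblock The point scatterer approximation for wave dynamics.
\newblock arXiv:2401.17195, 2024.

\bibitem{MMS}
T.~Meklachi, J.~C. Schotland, and S.~Moskow.
\newblock Asymptotic analysis of resonances of small volume high contrast linear and nonlinear scatterers.
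\newblock {\em J. Math. Phys.}, 59:083502, 2018.

\end{thebibliography}

\end{document}
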